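\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist{itemsep=0.25em,topsep=0.4em}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{lemma}[assumption]{Lemma}
\newtheorem{corollary}[assumption]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[assumption]{Definition}
\newtheorem{example}[assumption]{Example}
\theoremstyle{remark}
\newtheorem{remark}[assumption]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
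\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\title{When Does Taxing Capital Protect It?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks when moving the tax burden from labor to capital makes an opportunistic executive more likely to respect private incomes. \citet{LukyanovLy2026} answer the question for a marginal reform, at a regular mixing equilibrium, when only capital income can be seized. We allow reforms of any size, all compliance regimes, and any exposure of the two incomes. Every increase in the capital tax that preserves revenue reduces the amount open to seizure if and only if an explicit index of exposures, tax rates, and supply elasticities is nonnegative and no labor-tax cut pays for itself. With isoelastic supplies, this holds at every elasticity of substitution, starting from the equilibrium of the initial code in which most can be seized. With variable elasticities and a labor tax not beyond its revenue peak, it holds from any equilibrium under a lower bound on the elasticity of substitution. That bound is sharp. When it fails, the best attainable compliance still rises with the capital tax over the range in which neither tax passes its peak. We also give conditions under which an optimal policy never combines mixing with a positive labor tax below its peak.
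\end{abstract}

\clearpage
\section{Introduction}
\label{sec:introduction}

A government that wants to reassure investors seldom does so by adjusting a tax rate slightly. It rewrites the code, in the hope of moving from a situation in which seizure is expected to one in which it is not. Nor is capital always the only income at risk, since wages too can be withheld or confiscated after the work has been done. Does a heavier tax on capital still restrain the government when the reform is large and neither base is safe?

\citet{LukyanovLy2026} provide a model in which to pose the question. A fiscal authority pays for a given expenditure with taxes on capital and labor, whose proceeds are out of the executive's reach. An opportunistic executive may then take part of the capital income that remains, at the cost of its reputation. Their main theorem concerns an equilibrium in which the opportunist randomizes and three regularity inequalities hold. At such a point, a small revenue-neutral shift toward capital taxation raises compliance exactly when the labor tax is below its fixed-wage revenue peak.

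The authors are explicit about where this result stops. It can be integrated along a regular mixing segment, but not through a fold or into another compliance regime, and it does not order equilibria on different branches. They also leave open the sign when labor income is exposed. The present paper removes these restrictions.

Our first step is to find the right index. Let \(\xi_i\) be the exposed fraction of factor \(i\)'s after-tax income, \(\tau_i\) its tax rate, and \(\eps_i\) its supply elasticity. The effect of the tax mix is governed by
\[
 \Gamma=\xi_K\mu_L-\xi_L\mu_K,
 \qquad
 \mu_i=\frac{1-(1+\eps_i)\tau_i}{(1+\eps_i)(1-\tau_i)}.
\]
Proposition \ref{prop:local} gives the exact marginal response of compliance, which at a regular point has the sign of \(\Gamma\). The formula of Lukyanov and Ly is the case \(\xi_L=0\). The index can be negative when capital is the more exposed base and positive when it is the less exposed one.

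Our main result, Theorem \ref{thm:global}, is global. It compares an initial equilibrium with \emph{every} equilibrium that has a higher capital tax and at least as much revenue. All of these leave the executive less to seize if and only if \(\Gamma\geq0\) at the initial equilibrium and no labor-tax cut pays for itself there. No path joining the two equilibria is assumed, and the new one may be unstable or lie in any regime. The theorem applies in two settings. In the first, supplies are isoelastic, the elasticity of substitution is unrestricted, and the initial equilibrium is the one with most to seize under its own code. In the second, elasticities may vary and no equilibrium is selected, but gross capital income must not fall as capital accumulates. If labor income is exposed, the second setting also requires the labor tax not to exceed its peak.

One would like to dispense with all such qualifications, and to say that a shift toward capital raises compliance whenever \(\Gamma>0\) and both taxes are below their peaks. That statement is false. Proposition \ref{prop:sharp} builds a counterexample at every allocation where the condition on capital income fails. What remains true at any elasticity of substitution is a statement about the best equilibrium: the highest compliance that a balanced budget can deliver rises with the capital tax, as long as neither tax passes its peak and \(\Gamma\geq0\) (Theorem \ref{thm:best}).

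Finally, we apply the method to the authority's choice. When labor is safe and the investment condition of Lukyanov and Ly holds together with the condition on capital income, a mixing equilibrium with a positive labor tax below its peak can always be improved upon. The improvement can be carried on until compliance is complete or the labor tax has been abolished (Proposition \ref{prop:policy}).

\subsection{Related literature}

The model, the mechanism, and the marginal result for a safe labor base are due to \citet{LukyanovLy2026}, which is the closest work we know of. They also write down the seizure prize for two exposed bases, and they use household optimality to eliminate tax rates in their investment identity and their study of full compliance. We carry that substitution to both factors and all regimes. The treatment of government reputation descends from \citet{Phelan2006} and \citet{Lu2013}. The idea that a capital tax can ease a ruler's incentive constraint appears in \citet{AcemogluGolosovTsyvinski2011}.

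We borrow three standard ideas. Working with allocations in place of tax rates is the primal approach of \citet{AtkinsonStiglitz1972} and \citet{LucasStokey1983}. Ranking two taxes by their effect per unit of revenue, as \(\Gamma\) does, follows the theory of marginal reform \citep{Guesnerie1977,AhmadStern1984}. Replacing local stability by a comparison of extreme equilibria follows \citet{MilgromRoberts1994}. Their results do not settle our question directly, because the two taxes push the prize in opposite directions and the compensating tax change depends on the equilibrium.

Section \ref{sec:model} sets out the model. Section \ref{sec:payments} describes equilibria by the payments left to households and derives the marginal formula. Section \ref{sec:global} contains the global theorem, and Section \ref{sec:poor} examines what happens without its hypotheses. Section \ref{sec:policy} turns to investment and optimal policy, and Section \ref{sec:scope} to the limits of the analysis. Proofs are in the appendices.

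\section{The model}
\label{sec:model}

The economy is that of \citet{LukyanovLy2026}, with labor income exposed as in their Section 8.1. It contains competitive households, a fiscal authority that must raise \(G>0\), and an executive. The executive is committed with probability \(p\in(0,1)\) and opportunistic otherwise, and only it knows which.

\subsection{Production and household choices}

Output is \(Y=F(K,L)\), and factor prices are \(r=F_K\) and \(w=F_L\). Households have quasilinear preferences and supply costs \(\Psi_K(K)+\Psi_L(L)\). Because we compare distant allocations, we state the assumptions on the whole positive quadrant.

\begin{assumption}
\label{ass:primitives}
On \(\R_{++}^2\), the function \(F\) is \(C^2\), concave, and homogeneous of degree one, with \(F_K,F_L,F_{KL}>0\). Each \(\Psi_i\) is \(C^2\) with \(\Psi_i''>0\), and \(\Psi_i'\) maps \((0,\infty)\) onto \((0,\infty)\).
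\end{assumption}

We write \(I_K=rK\) and \(I_L=wL\) for gross incomes, \(\theta=I_K/Y\) for the capital share, \(\sigma=F_KF_L/(FF_{KL})\) for the elasticity of substitution, and \(\eps_i(k)=\Psi_i'(k)/[k\Psi_i''(k)]\) for the supply elasticities. All may vary with the allocation. Factor prices depend only on \(K/L\), with \(r\) strictly decreasing and \(w\) strictly increasing in this ratio.

The expected payment needed to call forth \(k\) units of factor \(i\) is
\[
 \phi_i(k)=k\Psi_i'(k).
\]
This is an increasing bijection of \((0,\infty)\), with \(\phi_i'=(1+1/\eps_i)\Psi_i'\).

\begin{assumption}
\label{ass:convex}
The functions \(\phi_K\) and \(\phi_L\) are strictly convex.
\end{assumption}

At a fixed wage and without seizure, labor-tax revenue is \(wL-\phi_L(L)\). Assumption \ref{ass:convex} thus ensures that each fixed-price revenue curve has a single peak. Isoelastic supplies satisfy it. Lukyanov and Ly do not impose it, and we indicate where it can be dropped. Otherwise both assumptions are maintained.

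\subsection{Taxes, exposure, and compliance}

The authority announces a code \((\tau_K,\tau_L)\in[0,1)^2\), with net rates \(x=1-\tau_K\) and \(y=1-\tau_L\). Factors are supplied, and revenue \(R=\tau_KI_K+\tau_LI_L\) goes to a protected account. Households are left with claims to the \emph{net payments}
\[
 N_K=xI_K,\qquad N_L=yI_L.
\]
The opportunist may now seize the \emph{prize}
\begin{equation}
 X=\xi_KN_K+\xi_LN_L,
 \label{eq:prize}
\end{equation}
where the exposures \(\xi_K,\xi_L\in[0,1]\) are not both zero. The committed type never seizes.

If the overall probability of compliance is \(q\in[p,1]\), factor \(i\) expects to keep the fraction \(m_i(q)=1-\xi_i(1-q)\in[p,1]\) of its net payment. Supplies therefore satisfy
\begin{equation}
 \Psi_K'(K)=ur,\qquad \Psi_L'(L)=vw,
 \qquad\text{where } u=m_K(q)x,\quad v=m_L(q)y.
 \label{eq:focs}
\end{equation}

Compliance leads to the posterior \(p/q\), and seizure to the posterior zero. The opportunist weighs \(X\) against \(\beta\Delta(p/q)\), where \(\beta\in(0,1)\) is its discount factor and \(\Delta(z)\) is its continuation gain from reputation \(z\). On \([p,1]\), \(\Delta\) is positive and \(C^1\) with \(\Delta'>0\), and its elasticity is \(\eta=z\Delta'/\Delta\). Bayes' rule and the opportunist's best response together amount to
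\begin{equation}
 q=Q(X)\equiv
 \begin{cases}
  1,&X\leq\beta\Delta(p),\\
  p/\Delta^{-1}(X/\beta),&\beta\Delta(p)<X<\beta\Delta(1),\\
  p,&X\geq\beta\Delta(1).
 \end{cases}
 \label{eq:Q}
\end{equation}
The three lines are the regimes of full compliance, mixing, and certain seizure by the opportunist. The function \(Q\) is continuous and nonincreasing, and strictly decreasing on the middle range.

\begin{definition}
An \emph{equilibrium} is a code, a positive allocation, and a probability \(q\) that satisfy \eqref{eq:prize}--\eqref{eq:Q}. It is \emph{balanced} if \(R=G\), and \emph{mixing} if \(p<q<1\).
\end{definition}

A code may have several equilibria. Primes on variables will distinguish one equilibrium from another, while primes on \(\Psi_i\), \(\phi_i\), and \(\Delta\) denote derivatives.

\section{Equilibria in terms of net payments}
\label{sec:payments}

\subsection{Revenue and the prize}

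Viewed as a function of the code, the equilibrium set can fold back on itself. The difficulty disappears if we start from net payments and recover the code last. To any \(N=(N_K,N_L)\in\R_{++}^2\), attach the prize \eqref{eq:prize}, the probability \(q=Q(X)\), and
\begin{equation}
 K=\phi_K^{-1}\bigl(m_K(q)N_K\bigr),\quad
 L=\phi_L^{-1}\bigl(m_L(q)N_L\bigr),\quad
 x=\frac{N_K}{rK},\quad y=\frac{N_L}{wL}.
 \label{eq:recover}
\end{equation}
These quantities are continuous in \(N\) and satisfy \eqref{eq:focs}. They form an equilibrium exactly when \(x\leq1\) and \(y\leq1\), and every equilibrium is recovered in this way from its own net payments. We therefore refer to an equilibrium by its vector \(N\). The same formulas, with a negative tax rate, define all variables at the remaining points of \(\R_{++}^2\).

By constant returns, revenue is \(R=\rho(N,q)\), where
\begin{equation}
 \rho(N,q)=F\Bigl(\phi_K^{-1}\bigl(m_K(q)N_K\bigr),\,
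 \phi_L^{-1}\bigl(m_L(q)N_L\bigr)\Bigr)-N_K-N_L.
 \label{eq:rho}
\end{equation}
Define \(\mu=(\mu_K,\mu_L)\), the index \(\Gamma\), and a direction \(\delta\) by
\begin{equation}
\begin{gathered}
 \mu_i=1-\frac{m_i(q)F_i}{\phi_i'}
 =\frac{1-(1+\eps_i)\tau_i}{(1+\eps_i)(1-\tau_i)},\\
 \Gamma=\xi_K\mu_L-\xi_L\mu_K,
 \qquad
 \delta=(-\xi_L,\xi_K),
\end{gathered}
 \label{eq:index}
\end{equation}
so that \(\Gamma=\mu\cdot\delta\). The tax on factor \(i\) is at or below its fixed-price revenue peak when \(\mu_i\geq0\).

\begin{lemma}
\label{lem:revenue}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The function \(\rho\) is nondecreasing in \(q\) and strictly concave in \(N\), and its gradient in \(N\) is \(-\mu\).
\item If \(N'\neq N\) and \(X'\geq X\), then
\begin{equation}
 R'<R-\mu\cdot(N'-N),
 \label{eq:key}
\end{equation}
where \(\mu\) is evaluated at \(N\).
\item Along the line \(N+s\delta\), the prize and compliance are constant, \(\tau_K\) is strictly increasing in \(s\), \(\tau_L\) is strictly decreasing, and \(dR/ds=-\Gamma\).
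\end{enumerate}
\end{lemma}

Thus \(\mu_i\) is the revenue gained, at given compliance, by leaving factor \(i\) one unit less. Inequality \eqref{eq:key} is what permits global comparisons. When the prize grows, the linear forecast of revenue is too optimistic on two counts: it ignores the concavity of revenue, and it ignores the loss of trust.

\subsection{Marginal reforms with two exposed bases}

For a given code and a given \(q\), the conditions \eqref{eq:focs} have a unique solution, and it is continuously differentiable (Appendix \ref{app:local}). At a mixing equilibrium, let
\[
 H=\left.\frac{\partial\log X}{\partial\log q}\right|_{\tau_K,\tau_L}+\eta,
 \qquad
 \cD=1+\frac{\eps_K(1-\theta)+\eps_L\theta}{\sigma}.
\]
When \(H\neq0\), compliance is locally a function of the code. We then write \(\cR_i\) for the total derivative of revenue with respect to \(\tau_i\). Lukyanov and Ly call a mixing point \emph{regular} if \(H\), \(\cR_K\), and \(\cR_L\) are all positive.

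\begin{proposition}
\label{prop:local}
At a mixing equilibrium with \(H\neq0\) and \(\cR_L\neq0\), and without Assumption \ref{ass:convex},
\begin{equation}
 \left.\frac{d\log q}{d\tau_K}\right|_{R\text{ fixed}}
 =\frac{(1+\eps_K)(1+\eps_L)I_KI_L}{\cD\,X\,H\,\cR_L}\;\Gamma.
 \label{eq:local}
\end{equation}
At a regular point, this derivative has the sign of \(\Gamma\).
\end{proposition}

Setting \(\xi_L=0\) gives the formula in Theorem 4.1 of \citet{LukyanovLy2026}. With two exposed bases, the sign remains independent of \(\sigma\), but the tax rate and supply elasticity of capital now matter.

The sign is not that of \(\xi_K-\xi_L\). Take \(\eps_K=1\) and \(\eps_L=1/2\). At \((\tau_K,\tau_L)=(0.2,0.3)\), the index is positive whenever \(\xi_L/\xi_K<88/63\), which allows labor to be the more exposed base. At \((0.1,0.5)\), it is negative as soon as \(\xi_L/\xi_K>3/4\). If both \(\mu_i\) are positive, the rule is to tax the base with the larger \(\xi_i/\mu_i\), since that tax removes more of the prize per unit of revenue.

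\section{The global composition theorem}
\label{sec:global}

We now let the reform be of any size. Two definitions are needed. The first describes an economy on the wrong side of its equilibrium Laffer curve.

\begin{definition}
\label{def:cut}
A \emph{labor-tax cut pays for itself} at an equilibrium \(N\) if some equilibrium \(N''\) has
\[
 \tau_K''=\tau_K,\qquad 0<\tau_L''<\tau_L,\qquad X''\geq X,\qquad R''>R.
\]
\end{definition}

Such a cut raises revenue without any help from improved compliance. Ruling it out is the global counterpart of \(\cR_L>0\).

\begin{definition}
\label{def:income}
The \emph{capital-income condition} holds at \(N\) if
\begin{equation}
 \sigma+(1+\eps_L)\theta\geq1
 \label{eq:income}
\end{equation}
at every allocation whose capital--labor ratio is no larger than that of \(N\).
\end{definition}

Inequality \eqref{eq:income} says that additional capital does not reduce gross capital income once labor supply has responded. It always holds if \(\sigma\geq1\). With a CES technology and isoelastic labor supply, it need only be checked at \(N\) itself, because for \(\sigma<1\) the capital share is higher at lower capital--labor ratios. For example, with \(\theta=1/3\) and \(\eps_L=1/2\), it asks that \(\sigma\geq1/2\).

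\begin{theorem}
\label{thm:global}
Let \(N\) be an equilibrium with \(\tau_L>0\), in any regime. Suppose that at least one of the following holds:
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3.2em]
\item both supplies are isoelastic, and no equilibrium under the same code has a larger prize than \(N\);
\item the capital-income condition holds at \(N\), and either \(\mu_L\geq0\) or \(\xi_L=0\).
\end{enumerate}
Then the following statements are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=3.2em]
\item every equilibrium \(N'\) with \(\tau_K'>\tau_K\) and \(R'\geq R\) has \(X'<X\);
\item \(\Gamma\geq0\) at \(N\), and no labor-tax cut pays for itself at \(N\).
\end{enumerate}
Under \textup{(H2)}, if \(\mu_K\geq0\), both are equivalent to \(\Gamma\geq0\) alone. The implication from \textup{(a)} to \textup{(b)} needs neither hypothesis.
\end{theorem}

If \(N\) is mixing, (a) says precisely that every such reform strictly raises compliance. If \(N\) has full compliance, (a) implies that no such reform can destroy it. If the opportunist initially seizes with certainty, the reform either raises compliance or reduces what is taken. Hypothesis (H1) covers every isoelastic economy in which the initial code has a unique equilibrium.

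Consider the economy of Lukyanov and Ly, in which \(\xi_L=0\), and suppose that the capital-income condition holds. If the initial rates satisfy
\[
 \tau_K\leq\frac1{1+\eps_K},
 \qquad
 0<\tau_L\leq\frac1{1+\eps_L},
\]
then every equilibrium that raises the same revenue with a higher capital tax has a smaller prize. None of the three regularity inequalities has to be verified, either initially or along the way. The conclusion holds for every prior, discount factor, and continuation schedule, and the new rates may lie beyond their peaks.

The reasoning under (H2) runs as follows. If the prize did not fall, \eqref{eq:key} and \(\Gamma\geq0\) would imply that capital's net payment did not fall either. With a higher tax rate, gross capital income would then have to rise. If there is less capital, this requires a higher expected share of the wage for workers, and the budget cannot afford it. If there is at least as much capital, labor must have expanded enough to raise the return to capital. In that event the authority could have collected more by cutting the labor tax and leaving the capital tax alone.

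\begin{remark}
\label{rem:nonconvex}
When \(\xi_L=0\), Assumption \ref{ass:convex} can be dropped from the sufficiency part. Statement (a) holds if the capital-income condition holds, no labor-tax cut pays for itself, and labor-tax revenue at the fixed initial wage is nondecreasing in the rate on \([0,\tau_L]\).
\end{remark}

\subsection{Compliance along the budget constraint}

Our assumptions treat the two factors symmetrically, so Theorem \ref{thm:global} also applies with their names exchanged. The \emph{labor-income condition} requires \(\sigma+(1+\eps_K)(1-\theta)\geq1\) at capital--labor ratios no smaller than the initial one. A capital-tax cut that pays for itself is defined in the same way as a labor-tax cut.

\begin{corollary}
\label{cor:valley}
Let \(N^-,N,N^+\) be balanced equilibria with \(\tau_K^-<\tau_K<\tau_K^+\) and \(\tau_L^->\tau_L>\tau_L^+\). Suppose that at \(N\) both income conditions hold, at least one \(\mu_i\) is nonnegative, and no cut in either tax pays for itself. Then
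\[
 X>\min\{X^-,X^+\},\qquad q\leq\max\{q^-,q^+\},
\]
and the second inequality is strict if \(N\) is mixing.
\end{corollary}

Across such equilibria, compliance can have a trough but no interior peak. An authority concerned only with compliance would move toward one end or the other of the feasible range of tax mixes. The labor-tax threshold of Lukyanov and Ly is the location of the trough, \(\Gamma=0\), when labor is safe.

\section{When the factors are poor substitutes}
\label{sec:poor}

Since \(\sigma\) does not enter \(\Gamma\), one might expect the capital-income condition to be an artifact of the proof. It cannot be weakened.

\begin{proposition}
\label{prop:sharp}
Take any \(F,\Psi_K,\Psi_L\) and any allocation at which \eqref{eq:income} fails, and let \((\xi_K,\xi_L)=(1,0)\). One can multiply \(\Psi_K\) and \(\Psi_L\) by positive constants, and choose \(p,\beta,\Delta\), and \(G\), so that this allocation is a balanced mixing equilibrium with \(\tau_L>0\) and \(\mu_K,\mu_L,\Gamma>0\), at which a small revenue-neutral increase in \(\tau_K\) lowers \(\tau_L\) and strictly lowers compliance. This can be done in either of two ways:
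\begin{enumerate}[label=(\roman*)]
\item so that statement \textup{(b)} of Theorem \ref{thm:global} holds;
\item so that \(\tau_K>0\) and the equilibrium is stable, in the sense that \(H>0\).
\end{enumerate}
\end{proposition}

Rescaling the costs leaves \(\sigma\), \(\theta\), and the supply elasticities unchanged. No weaker inequality in these quantities can therefore replace \eqref{eq:income}. Applied to isoelastic supplies, part (i) also shows that the choice of equilibrium in (H1) cannot be omitted. Part (ii) shows that instability is not the only source of failure. When capital income falls with investment, a tax increase can improve trust, attract capital, and lose revenue for that very reason.

These examples concern particular equilibria. An authority that can choose among equilibria is interested in the best one, and for it a positive result survives. Let
\[
 \bar\tau_K=\inf_{k>0}\frac1{1+\eps_K(k)},
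\]
which is the fixed-price revenue peak when capital supply is isoelastic. Let \(\cE(t)\) be the set of balanced equilibria with \(\tau_K=t\) and \(\Gamma\geq0\). If labor is safe, the last restriction simply excludes labor taxes beyond the peak.

\begin{theorem}
\label{thm:best}
Let \(0\leq t_0<t\leq\bar\tau_K\), and suppose that \(\cE(t)\) is nonempty. For every \(N\in\cE(t_0)\), there is an \(N^*\in\cE(t)\) with \(X^*<X\). Consequently, the supremum of compliance over \(\cE(t)\) is nondecreasing in \(t\) on \(\{t\in[0,\bar\tau_K]:\cE(t)\neq\emptyset\}\).
\end{theorem}

Here there is no restriction on substitution, stability, or the equilibrium revenue derivatives. Poor substitution may make the higher compliance unreachable by a small change in the allocation, but some balanced equilibrium with the higher capital tax still delivers it.

\section{Investment and the authority's choice}
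\label{sec:policy}

In this section labor is safe, \(\xi_L=0\). Following \citet{LukyanovLy2026}, the authority ranks balanced equilibria by
\[
 \mathcal W=S-\lambda_D(1-q)X+\omega\bigl[q\cV(p/q)+(1-q)\cV(0)\bigr],
\]
where \(S=F-\Psi_K-\Psi_L\) is current surplus, \(\cV\) is the social continuation value, and \(\lambda_D,\omega\geq0\).

They show that a marginal gain in compliance does not reduce investment when the elasticity of \(m_K\) is at least \(\eta\). Over a range of probabilities, this says that
\begin{equation}
 m_K(q)\Delta(p/q)\ \text{ is nondecreasing in }q.
 \label{eq:investment}
\end{equation}
They also solve the authority's problem under full compliance, leaving open whether mixing might be better. The next result compares the regimes. Let \(\ell(k,v)\) be the labor supplied when capital is \(k\) and the wage multiplier in \eqref{eq:focs} is \(v\). Let \(K_1=\phi_K^{-1}(\beta\Delta(p)/\xi_K)\) be the largest capital stock consistent with full compliance.

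\begin{proposition}
\label{prop:policy}
Let \(\xi_L=0\), and let \(N\) be a balanced mixing equilibrium with \(0<\tau_L\leq1/(1+\eps_L)\). Suppose that \eqref{eq:investment} holds on \([q,1]\) and that \eqref{eq:income} holds at \((k,\ell(k,y))\) for \(K\leq k\leq K_1\). Then there is a balanced equilibrium \(N^*\) with
\[
 \tau_K^*>\tau_K,\quad \tau_L^*<\tau_L,\quad q^*>q,\quad
 K^*\geq K,\quad L^*>L,\quad S^*>S,
\]
in which either \(q^*=1\) or \(\tau_L^*=0\). If \(\cV\) is concave, then \(\mathcal W^*>\mathcal W\).
\end{proposition}

In the two-period benchmark of \citet[Section 6]{LukyanovLy2026}, \(\Delta\) is proportional to \(z^\gamma\), and \(\cV\) is concave if \(\gamma\leq1\). If in addition \(\xi_K=1\) and \(\sigma\geq1\), conditions \eqref{eq:investment} and \eqref{eq:income} hold throughout. An optimal policy whose labor tax is not beyond its peak then tolerates mixing only if capital already pays for the entire budget.

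\section{Scope of the results}
\label{sec:scope}

\subsection{More than two bases}

Inequality \eqref{eq:key} holds with any number of factors, by the same proof. A sign rule for statutory rates that does not involve the technology is, however, special to two bases.

\begin{example}
\label{ex:three}
Add a safe factor \(M\), let \(\xi_K=\xi_L=1\), and compare the technologies
\[
 F^1=2\sqrt{KM}+L,\qquad F^2=K+2\sqrt{LM}.
\]
Give all three factors the same constant supply elasticity and the same small positive tax rate. Scale the costs and \(\Delta\) so that \((1,1,1)\) is a mixing equilibrium. Prices, shares, and the \(\mu_i>0\) then coincide in the two economies. In both, gross incomes rise with \(q\), so \(H>0\), and the revenue derivatives are positive because the rates are small.

Raise \(\tau_K\) and lower \(\tau_L\) so as to keep the prize constant, with \(\tau_M\) fixed. Then \(dN_K+dN_L=0\) and \(\mu_K=\mu_L\), so \(dR=-\mu_M\,dN_M\). Under \(F^1\), the factor \(M\) contracts with capital and revenue rises. Restoring balance calls for a further cut in \(\tau_L\), which lowers compliance. Under \(F^2\), it expands with labor and revenue falls, so restoring balance raises compliance. The revenue-neutral reform thus has opposite effects in two economies with identical rates, shares, exposures, and supply elasticities.
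\end{example}

\subsection{What the argument uses}

The comparisons of prizes in Theorems \ref{thm:global} and \ref{thm:best} use reputation only through the fact that \(Q\) is continuous and nonincreasing with values in \([p,1]\). They hold for any other account of the executive's behavior with this property. They do rely on ordinary revenue being protected, and on the code conveying nothing about the executive's type.

Our characterization is not complete when supply elasticities vary and (H2) fails. In that case (b) remains necessary for (a), Proposition \ref{prop:sharp} shows that it need not be sufficient, and Theorem \ref{thm:best} is the positive statement we can prove. Nor does Proposition \ref{prop:policy} say that deterrence is always worth its cost, since it does not rank equilibria in which the opportunist seizes with certainty.

\section{Conclusion}

The protective effect of a capital tax is not confined to small reforms or to economies in which wages are safe. Its direction is set by exposure relative to revenue yield, and the index \(\Gamma\) that measures this needs to be evaluated only at the starting point. Under the hypotheses of Theorem \ref{thm:global}, a nonnegative index and the absence of a self-financing labor-tax cut are exactly what is required for every revenue-preserving increase in the capital tax to reduce the executive's temptation.

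The elasticity of substitution plays no part in the index, but it does determine how widely the conclusion applies. When capital income rises with capital, the conclusion covers every equilibrium that the reform might produce. When it falls, a shift toward capital taxation can reduce compliance, and the gain is assured only if the authority can select the equilibrium.

\clearpage
\appendix

\section{Proofs for the preliminary and local results}
\label{app:local}

We first record how factor markets respond to the multipliers \(u\) and \(v\). The differential formulas restate Lemma 3.1 of \citet{LukyanovLy2026}. A hat denotes a proportional change.

Fix \(u,v>0\). Given a trial capital--labor ratio, \eqref{eq:focs} determines both supplies. Their ratio is a positive, continuous, decreasing function of the trial value, and so has exactly one fixed point. Hence \eqref{eq:focs} has a unique solution. Since \(\wh r=-(1-\theta)(\wh K-\wh L)/\sigma\) and \(\wh w=\theta(\wh K-\wh L)/\sigma\), differentiation gives
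\begin{equation}
 \begin{pmatrix}
 \frac1{\eps_K}+\frac{1-\theta}{\sigma}&-\frac{1-\theta}{\sigma}\\[4pt]
 -\frac{\theta}{\sigma}&\frac1{\eps_L}+\frac{\theta}{\sigma}
 \end{pmatrix}
 \begin{pmatrix}\wh K\\ \wh L\end{pmatrix}
 =\begin{pmatrix}\wh u\\ \wh v\end{pmatrix}.
 \label{eq:system}
\end{equation}
The matrix has determinant \(\cD/(\eps_K\eps_L)>0\), and its inverse has positive entries. Both inputs are therefore \(C^1\) and strictly increasing in each of \(u\) and \(v\). From \(I_K=\phi_K(K)/u\) we get \(\wh I_K=A\wh u+B\wh v\), where
\begin{equation}
 A=\frac{\eps_K[\sigma+(1+\eps_L)\theta-1]}{\sigma\cD}>-1,
 \qquad
 B=\frac{(1+\eps_K)\eps_L(1-\theta)}{\sigma\cD}>0.
 \label{eq:AB}
\end{equation}

Next hold capital at \(k\), and let \(\ell(k,v)\) be the unique solution of \(\Psi_L'(\ell)=vF_L(k,\ell)\). Write \(I_K(k,v)\) and \(I_L(k,v)\) for gross incomes at \((k,\ell(k,v))\). By the second row of \eqref{eq:system}, \(\ell\) is strictly increasing in both arguments, and its elasticity in \(k\) is \(\theta\eps_L/(\sigma+\theta\eps_L)<1\). It follows that \(k/\ell(k,v)\) and \(I_L(k,v)=\phi_L(\ell)/v\) increase with \(k\), that \(I_K(k,v)\) strictly increases with \(v\), and that
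\begin{equation}
 \frac{\partial\log I_K(k,v)}{\partial\log k}
 =1-\frac{1-\theta}{\sigma+\theta\eps_L}.
 \label{eq:IKk}
\end{equation}
The last expression is nonnegative exactly when \eqref{eq:income} holds.

\begin{proof}[Proof of Lemma \ref{lem:revenue}]
(i) Monotonicity in \(q\) holds because \(m_i\) is nondecreasing and \(\phi_i^{-1}\) and \(F\) are increasing. Each \(\phi_i^{-1}\) is strictly concave, and \(F\) is concave and strictly increasing, so \(\rho\) is strictly concave in \(N\). Differentiating \eqref{eq:rho} gives \(\partial\rho/\partial N_i=m_iF_i/\phi_i'-1=-\mu_i\), a step that does not use Assumption \ref{ass:convex}. The two expressions for \(\mu_i\) in \eqref{eq:index} agree because \(\phi_i'=(1+1/\eps_i)m_i(1-\tau_i)F_i\) by \eqref{eq:focs}.

(ii) Since \(X'\geq X\), we have \(q'\leq q\). By (i),
\[
 R'=\rho(N',q')\leq\rho(N',q)<\rho(N,q)-\mu\cdot(N'-N).
\]

(iii) The prize is constant in the direction \(\delta\), and hence so is \(q\). By \eqref{eq:recover}, \(K\) weakly falls and \(L\) weakly rises with \(s\), at least one of them strictly. So \(r\) strictly rises and \(w\) strictly falls. By \eqref{eq:focs}, \(x\) strictly falls and \(y\) strictly rises. Finally, \(dR/ds=-\mu\cdot\delta=-\Gamma\).
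\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Regard \(X\) and \(R\) as functions of the code and \(q\), and let \(\partial_i\) denote the derivative in \(\tau_i\) at fixed \(q\). Differentiating \(X=\beta\Delta(p/q)\) gives
\[
 \frac{\partial\log q}{\partial\tau_i}=-\frac{\partial_iX}{XH},
 \qquad
 \cR_i=\partial_iR-\frac{\partial R}{\partial\log q}\,\frac{\partial_iX}{XH}.
\]
Revenue is constant when \(d\tau_L/d\tau_K=-\cR_K/\cR_L\). In this direction the terms in \(\partial R/\partial\log q\) cancel:
\begin{equation}
 \frac{d\log q}{d\tau_K}
 =-\frac{\cR_L\,\partial_KX-\cR_K\,\partial_LX}{XH\cR_L}
 =-\frac{\partial_KX\,\partial_LR-\partial_LX\,\partial_KR}{XH\cR_L}.
 \label{eq:jacobian}
\end{equation}
The last numerator is the Jacobian determinant of \((X,R)\) in \((\tau_K,\tau_L)\) at fixed \(q\). We factor it through \(N\). First,
\[
 \det\frac{\partial(X,R)}{\partial(N_K,N_L)}
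 =\det\begin{pmatrix}\xi_K&\xi_L\\-\mu_K&-\mu_L\end{pmatrix}=-\Gamma.
\]
Second, at fixed \(q\) we have \(\wh N_K=(1+1/\eps_K)\wh K\), \(\wh N_L=(1+1/\eps_L)\wh L\), \(\wh u=-d\tau_K/x\), and \(\wh v=-d\tau_L/y\). By \eqref{eq:system},
\[
 \det\frac{\partial(N_K,N_L)}{\partial(\tau_K,\tau_L)}
 =\frac{N_KN_L}{xy}\Bigl(1+\frac1{\eps_K}\Bigr)\Bigl(1+\frac1{\eps_L}\Bigr)\frac{\eps_K\eps_L}{\cD}
 =\frac{(1+\eps_K)(1+\eps_L)I_KI_L}{\cD}.
\]
Substituting the product into \eqref{eq:jacobian} gives \eqref{eq:local}.
\end{proof}

\section{Proofs for the global composition results}
\label{app:global}

\begin{lemma}
\label{lem:incidence}
Suppose that \(\mu_L\geq0\) and \(\Gamma\geq0\) at \(N\). If \(N'\neq N\), \(R'\geq R\), and \(X'\geq X\), then \(\mu\cdot(N'-N)<0\) and \(N_K'\geq N_K\).
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:key}. Write \((a,b)=N'-N\), so that \(\xi_Lb\geq-\xi_Ka\). If \(\xi_L=0\), then \(\xi_K>0\) and \(a\geq0\). If \(\xi_L>0\), then
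\[
 0>\xi_L(\mu_Ka+\mu_Lb)\geq\xi_L\mu_Ka-\xi_K\mu_La=-\Gamma a,
\]
which forces \(a>0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
\emph{Step 1: (a) implies (b).}
Suppose \(\Gamma<0\). By Lemma \ref{lem:revenue}(iii), for small \(s>0\) the point \(N+s\delta\) has a higher capital tax, higher revenue, and the same prize as \(N\). Its labor tax is still positive, so it is an equilibrium, and (a) fails. Suppose instead that \(N''\) is a labor-tax cut that pays for itself. For small \(s>0\), the point \(N''+s\delta\) is an equilibrium with a capital tax above \(\tau_K\), revenue above \(R\), and prize \(X''\geq X\). Again (a) fails.

\medskip
For the converse, assume (b), and suppose that some equilibrium \(N'\) has
\begin{equation}
 x'<x,\qquad R'\geq R,\qquad X'\geq X.
 \label{eq:violation}
\end{equation}
Then \(N'\neq N\) and \(q'\leq q\). We derive a contradiction under each hypothesis.

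\medskip
\emph{Step 2: the converse under (H1).}
Let \(P(\tilde x,\tilde y,\tilde q)\) be the prize when households face net rates \((\tilde x,\tilde y)\) and expect compliance \(\tilde q\). It is continuous. It is also strictly increasing in each net rate, because both inputs are and \(N_i=\phi_i/m_i(\tilde q)\).

The equilibrium prizes under the initial code are the zeros of \(Z\mapsto P(x,y,Q(Z))-Z\). This function is negative for large \(Z\), and by (H1) its largest zero is \(X\). It is therefore nonpositive at \(Z=X'\), and so
\[
 P(x,y,q')\leq X'=P(x',y',q')<P(x,y',q').
\]
Hence \(y'>y\), and some \(y''\in[y,y')\) satisfies \(P(x,y'',q')=X'\). Since \(q'=Q(X')\), this defines an equilibrium \(N''\) with net rates \((x,y'')\) and prize \(X'\).

The points \(N'\) and \(N''\) have the same prize, and \(N'\) has the higher capital tax. By Lemma \ref{lem:revenue}(iii), \(N'=N''+s\delta\) with \(s>0\). With constant elasticities, \(\mu_i\) is a decreasing function of \(\tau_i\) alone, so \(\Gamma''\geq\Gamma\geq0\). Inequality \eqref{eq:key} at \(N''\) now gives
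\[
 R\leq R'<R''-s\Gamma''\leq R''.
\]
If \(y''=y\), then (H1) yields \(X''=X\). The two equilibria would share a code and a probability of compliance, so that \(R''=R\), which we have excluded. Thus \(y<y''<y'\leq1\), and \(N''\) is a labor-tax cut that pays for itself. This contradicts (b).

\medskip
\emph{Step 3: the converse under (H2).}
We have \(\mu_L\geq0\), either by hypothesis or because \(\xi_L=0\) and \(\Gamma\geq0\). Lemma \ref{lem:incidence} and \(x'<x\) give
\begin{equation}
 \mu\cdot(N'-N)<0,\qquad N_K'\geq N_K,\qquad I_K'>I_K.
 \label{eq:facts}
\end{equation}

\emph{Case 1: \(K'<K\).} For \(k\leq K\) and \(\tilde v\geq v\), the ratio \(k/\ell(k,\tilde v)\) is at most \(K/L\). By the capital-income condition and \eqref{eq:IKk}, \(I_K(k,\tilde v)\) is nondecreasing in \(k\) on this range. If \(v'\leq v\), we would have
\[
 I_K'=I_K(K',v')\leq I_K(K',v)\leq I_K(K,v)=I_K,
\]
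contrary to \eqref{eq:facts}. So \(v'>v\), and \(\tilde L\equiv\ell(K,v')>L\). Put \(\tilde N_L=\phi_L(\tilde L)/m_L(q)>N_L\). Then
\begin{align}
 R'&=I_K(K',v')+\tau_L'I_L(K',v')-N_K'\notag\\
 &\leq I_K(K,v')+\tau_L'I_L(K,v')-N_K\notag\\
 &=F(K,\tilde L)-\phi_L(\tilde L)/m_L(q')-N_K\notag\\
 &\leq\rho\bigl((N_K,\tilde N_L),q\bigr)<R.
 \label{eq:case-one}
\end{align}
The second line uses \(\tau_L'\geq0\), \(N_K'\geq N_K\), and the monotonicity of both incomes in \(k\). The third uses Euler's identity and \(\phi_L(\tilde L)=m_L(q')y'I_L(K,v')\). The last uses \(m_L(q')\leq m_L(q)\), and then strict concavity with \(\mu_L\geq0\). This contradicts \eqref{eq:violation}.

\emph{Case 2: \(K'\geq K\).} Since \(x'<x\) and \(q'\leq q\), we have \(u'<u\), and \eqref{eq:focs} gives \(r'>r\). Hence \(K'/L'<K/L\), so \(L'>L\) and \(N_L'=\phi_L(L')/m_L(q')>N_L\). If \(\mu_K\geq0\), this already contradicts \eqref{eq:facts}. Up to this point Step 3 has used only \(\Gamma\geq0\) from (b), which proves the theorem's assertion for \(\mu_K\geq0\).

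In general, consider the points \((N_K',n)\) for \(n\in[N_L,N_L']\). Each has a prize in \([X,X']\), and hence compliance in \([q',q]\). By \eqref{eq:recover}, each has capital at least \(K'\geq K\). At \(n=N_L\), labor is at most \(L\), so the return to capital is at most \(r\), and by \eqref{eq:focs} the net rate on capital is at least \(x\). At \(n=N_L'\), that rate is \(x'<x\). By continuity, there is a point \(N''=(N_K',N_L'')\) with \(N_L\leq N_L''<N_L'\) and \(x''=x\).

At this point \(u''\leq u\) and \(K''\geq K\), so \(r''\geq r\). It follows that
\begin{equation}
 L''\geq L,\qquad w''\leq w,\qquad m_L(q'')\leq m_L(q).
 \label{eq:three}
\end{equation}
By the first formula in \eqref{eq:index} and the convexity of \(\phi_L\), we get \(\mu_L''\geq\mu_L\geq0\). Since \(X'\geq X''\), inequality \eqref{eq:key} at \(N''\) gives
\begin{equation}
 R\leq R'<R''-\mu_L''(N_L'-N_L'')\leq R''.
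 \label{eq:case-two}
\end{equation}

It remains to locate \(\tau_L''\). Capital-tax revenue at \(N''\) is \(\tau_KN_K'/x\), which is less than its value \(\tau_K'N_K'/x'\) at \(N'\). As \(R''>R'\), labor-tax revenue is larger at \(N''\) than at \(N'\), so \(\tau_L''>0\) and \(N''\) is an equilibrium. By \eqref{eq:focs} and \eqref{eq:three}, \(y''\geq y\). Equality would require \(L''=L\) and \(w''=w\), and hence \(K''=K\). The code and the allocation would then be those of \(N\), contrary to \(R''>R\). Thus \(0<\tau_L''<\tau_L\), and \(N''\) is a labor-tax cut that pays for itself. This contradicts (b).
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:nonconvex}]
Let \(\bar L\) solve \(\Psi_L'(\bar L)=w\). The hypothesis on fixed-wage revenue says that \(\phi_L'\geq w\) on \([L,\bar L]\). Therefore \(F(k,l)-\phi_L(l)\) has a negative derivative in \(l\) wherever \(l\in[L,\bar L]\) and \(F_L(k,l)<w\).

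Follow Step 3 above, omitting the shortcut for \(\mu_K\geq0\). With \(\xi_L=0\), the inequality \(N_K'\geq N_K\) is the same as \(X'\geq X\). Convexity is then used only for the strict inequalities in \eqref{eq:case-one} and \eqref{eq:case-two}. For the first, \(F_L(K,l)<w\) on \((L,\tilde L]\), and \(\tilde L<\bar L\) because \(v'\leq1\). For the second, \(K''=K'\), \(F_L(K',l)<w''\leq w\) on \((L'',L']\), and \(L\leq L''<L'<\bar L\). In both cases the required revenue comparison follows from the previous paragraph.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:valley}]
Both rates are positive at \(N\). If \(\mu_L\geq0>\mu_K\), then \(\Gamma\geq0\), and if \(\mu_K\geq0>\mu_L\), then \(\Gamma\leq0\). So in every case either \(\mu_L\geq0\) and \(\Gamma\geq0\), or \(\mu_K\geq0\) and \(\Gamma\leq0\). In the first case, Theorem \ref{thm:global} gives \(X^+<X\). In the second, the theorem with the factors exchanged gives \(X^-<X\). The claims about compliance follow from \eqref{eq:Q}.
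\end{proof}

\section{Proofs for the case of poor substitutes}
\label{app:poor}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
By \eqref{eq:AB}, \(-1<A<0\) at the given allocation. Fix \(0<p<q<1\) and \(\beta\in(0,1)\), and let \(\Delta(z)=cz^\eta\) with \(\eta>0\). Given any code, rescale the costs so that \eqref{eq:focs} holds at this allocation and this \(q\). Choose \(c\) so that \(X=\beta\Delta(p/q)\), and set \(G=R\). The coefficients in \eqref{eq:system} and \eqref{eq:AB} do not depend on these choices, and \(H=A+\eta\).

Suppose \(H\neq0\). Indifference gives \(H\wh q=-(1+A)\wh x-B\wh y\), and hence \(H\wh I_K=A(\eta-1)\wh x+B\eta\wh y\). The total revenue derivatives are continuous in the chosen code, and at \(\tau_L=0\) they equal
\begin{equation}
 \cR_K=I_K\Bigl[1+\frac{\tau_KA(1-\eta)}{xH}\Bigr],
 \qquad
 \cR_L=I_L-\frac{\tau_KI_KB\eta}{H}.
 \label{eq:Rzero}
\end{equation}
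In both constructions we take \(\tau_L>0\) small enough that \(\Gamma=\mu_L>0\) and the signs in \eqref{eq:Rzero} are preserved. By Proposition \ref{prop:local}, the reform then lowers both \(\tau_L\) and \(q\) if \(\cR_K\) and \(\cR_L\) have a common sign opposite to that of \(H\).

(i) Take \(\tau_K=0\) and \(0<\eta<-A\). Then \(H<0\) and \(\cR_K,\cR_L>0\). To verify (b), let \(J(s)\) be gross labor income when \(u\) stays at its initial value and \(v\) is \(s\) times its initial value. Because of the rescaling, the positive \(C^1\) function \(J\) does not depend on \(\tau_L\). An equilibrium with no capital tax, a labor tax \(t<\tau_L\), and a weakly larger prize has a weakly smaller \(u\). Since \(I_L=\phi_L(L)/v\) increases with \(u\), its revenue is at most
\[
 t\,J\Bigl(\frac{1-t}{1-\tau_L}\Bigr).
\]
As \(\tau_L\to0\), the derivative of this expression in \(t\) tends to \(J(1)>0\) uniformly on \([0,\tau_L]\). For small \(\tau_L\), the expression is therefore below its value \(R\) at \(t=\tau_L\), and no cut pays for itself.

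(ii) Take \(0<\tau_K<1/(1+\eps_K)\), and let \(\eta\) decrease to \(-A\in(0,1)\). Then \(H\) decreases to zero, and both expressions in \eqref{eq:Rzero} tend to \(-\infty\). Fix \(\eta\) close enough to \(-A\) that both are negative, and then choose \(\tau_L\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:best}]
Since \(t_0<\bar\tau_K\), we have \(\mu_K>0\) at \(N\). Together with \(\Gamma\geq0\), this implies \(\xi_K>0\) and \(\mu_L\geq0\). Take any \(N'\in\cE(t)\). If \(X'<X\), we are done. Otherwise Lemma \ref{lem:incidence} gives \(N_K'\geq N_K\). Consider
\[
 \cS=\bigl\{\tilde N\in\R_{++}^2:\
 \tilde N_K\leq N_K,\ \tilde N_L\geq N_L,\ \tilde X\leq X,\
 \tilde R=G,\ \tilde\tau_K\leq t,\ \tilde\tau_L\geq0\bigr\}.
\]
This set contains \(N\). We allow its points to have a negative capital tax.

\emph{The set \(\cS\) is compact.} Its points have \(\tilde q\geq q\), and hence \(\tilde L\geq L\). They also have \(\tilde K\leq\bar K\equiv\phi_K^{-1}(N_K)\). By \eqref{eq:focs},
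\[
 \Psi_L'(\tilde L)\leq F_L(\bar K,L),
 \qquad
 \Psi_K'(\tilde K)\geq p(1-t)F_K(\bar K,L)>0.
\]
So \(\tilde N_L\) is bounded above and \(\tilde N_K\) is bounded away from zero. The defining conditions are closed, by continuity.

Let \(N^*\) minimize \(\tilde N_K\) on \(\cS\).

\emph{The index is nonnegative at \(N^*\).} This is given if \(N^*=N\). Otherwise put \(a=N_K-N_K^*\geq0\) and \(b=N_L^*-N_L\geq0\). Inequality \eqref{eq:key} at \(N^*\), applied to the point \(N\), gives \(\mu_K^*a<\mu_L^*b\). We have \(\mu_K^*\geq0\) because \(\tau_K^*\leq\bar\tau_K\), so \(b>0\). Since \(X^*\leq X\) means \(\xi_Lb\leq\xi_Ka\),
\[
 \Gamma^*b=\xi_K\mu_L^*b-\xi_L\mu_K^*b\geq\xi_K(\mu_L^*b-\mu_K^*a)>0.
\]

\emph{The capital tax at \(N^*\) is \(t\).} Suppose first that \(\tau_L^*=0\). Capital then pays all of \(G\) at \(N^*\), while it pays at most \(G\) at \(N'\). As \(N_K^*\leq N_K\leq N_K'\),
\[
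 x^*=\frac{N_K^*}{N_K^*+G}\leq\frac{N_K'}{N_K'+G}\leq x'=1-t,
\]
and so \(\tau_K^*=t\).

Suppose next that \(\tau_L^*>0\) and \(\tau_K^*<t\), so that \(\mu_K^*>0\). Take a small \(s>0\). Revenue at \(N^*+s\delta\) is below \(G\), by \eqref{eq:key} and \(\Gamma^*\geq0\). Revenue at \(N^*-(s,0)\) is above \(G\), because compliance there is at least \(q^*\) and \(\partial\rho/\partial N_K=-\mu_K^*<0\) at \((N^*,q^*)\). Some point strictly between the two raises exactly \(G\). Compared with \(N^*\), it has a smaller capital payment, a larger labor payment, and a smaller prize. For small \(s\) it also satisfies the two restrictions on tax rates. It therefore belongs to \(\cS\), contrary to the choice of \(N^*\).

Thus \(N^*\in\cE(t)\) and \(N^*\neq N\). If \(X^*=X\), then \(N^*=N+s\delta\), with \(s>0\) because \(N_L^*>N_L\). Inequality \eqref{eq:key} would give \(R^*<G-s\Gamma\leq G\), which is false. Hence \(X^*<X\) and \(q^*\geq q\).
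\end{proof}

\section{Proof for the authority's problem}
\label{app:policy}

\begin{proof}[Proof of Proposition \ref{prop:policy}]
Let \(n_1=\beta\Delta(p)/\xi_K<N_K\). Because labor is safe, a capital payment \(n\in[n_1,N_K]\) determines compliance \(q(n)=Q(\xi_Kn)\) and a capital stock \(K(n)\), with
\[
 \phi_K(K(n))=m_K(q(n))\,n=\frac{\beta}{\xi_K}\,m_K(q(n))\,\Delta\bigl(p/q(n)\bigr).
\]
By \eqref{eq:investment}, \(K\leq K(n)\leq K_1\). With capital payment \(n\) and net labor rate \(\tilde y\in[y,1]\), revenue is the continuous function
\[
 g(n,\tilde y)=I_K(K(n),\tilde y)+(1-\tilde y)I_L(K(n),\tilde y)-n.
\]
We have \(g(N_K,y)=G\). Both incomes are nondecreasing in capital on \([K,K_1]\) at the rate \(y\), so \(g(n_1,y)>G\). Raising \(\tilde y\) at \(n=N_K\) raises the labor payment and leaves the prize unchanged. Since \(\mu_L\geq0\) and \(y<1\), inequality \eqref{eq:key} gives \(g(N_K,1)<G\).

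If \(g(n_1,1)\leq G\), set \(n^*=n_1\) and choose \(y^*\in(y,1]\) with \(g(n_1,y^*)=G\), so that \(q^*=1\). If \(g(n_1,1)>G\), set \(y^*=1\) and choose \(n^*\in(n_1,N_K)\) with \(g(n^*,1)=G\), so that \(\tau_L^*=0\). In both cases \(q^*>q\), \(K^*\geq K\), and \(y^*>y\). Therefore \(L^*>L\) and
\[
 I_K^*=I_K(K^*,y^*)>I_K(K^*,y)\geq I_K.
\]
Hence \(x^*=n^*/I_K^*<x\), and the point is a balanced equilibrium with a higher capital tax.

Surplus is strictly concave in \((K,L)\). Its gradient at \((K^*,L^*)\) is \(\bigl((1-u^*)r^*,(1-y^*)w^*\bigr)\), which is nonnegative. Since \((K,L)\leq(K^*,L^*)\) and the two allocations differ, \(S<S^*\). Expected diversion \((1-q)X\) also falls. Finally, the continuation term equals \(\cV(0)+p[\cV(z)-\cV(0)]/z\) with \(z=p/q\). For concave \(\cV\) this is nonincreasing in \(z\), and so nondecreasing in \(q\). Thus \(\mathcal W^*>\mathcal W\).
\end{proof}

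\begin{thebibliography}{99}

\bibitem[Acemoglu et~al.(2011)Acemoglu, Golosov, and Tsyvinski]{AcemogluGolosovTsyvinski2011}
Acemoglu, D., Golosov, M., and Tsyvinski, A. (2011).
Political economy of Ramsey taxation.
\textit{Journal of Public Economics} 95(7--8), 467--475.

\bibitem[Ahmad and Stern(1984)]{AhmadStern1984}
Ahmad, E. and Stern, N. (1984).
The theory of reform and Indian indirect taxes.
\textit{Journal of Public Economics} 25(3), 259--298.

\bibitem[Atkinson and Stiglitz(1972)]{AtkinsonStiglitz1972}
Atkinson, A. B. and Stiglitz, J. E. (1972).
The structure of indirect taxation and economic efficiency.
\textit{Journal of Public Economics} 1(1), 97--119.

\bibitem[Guesnerie(1977)]{Guesnerie1977}
Guesnerie, R. (1977).
On the direction of tax reform.
\textit{Journal of Public Economics} 7(2), 179--202.

\bibitem[Lu(2013)]{Lu2013}
Lu, Y. K. (2013).
Optimal policy with credibility concerns.
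\textit{Journal of Economic Theory} 148(5), 2007--2032.

\bibitem[Lucas and Stokey(1983)]{LucasStokey1983}
Lucas, R. E., Jr. and Stokey, N. L. (1983).
Optimal fiscal and monetary policy in an economy without capital.
\textit{Journal of Monetary Economics} 12(1), 55--93.

\bibitem[Lukyanov and Ly(2026)]{LukyanovLy2026}
Lukyanov, G. and Ly, H. (2026).
Taxing capital to protect it.
Working paper, September 2026. arXiv:2609.19764.

\bibitem[Milgrom and Roberts(1994)]{MilgromRoberts1994}
Milgrom, P. and Roberts, J. (1994).
Comparing equilibria.
\textit{American Economic Review} 84(3), 441--459.

\bibitem[Phelan(2006)]{Phelan2006}
Phelan, C. (2006).
Public trust and government betrayal.
\textit{Journal of Economic Theory} 130(1), 27--43.

\end{thebibliography}
\end{document}
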